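\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Rationality of Zassenhaus varieties]{The rationality problem for the center of an enveloping algebra in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
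By a theorem of Tange, the center of the enveloping algebra of a reductive Lie algebra in characteristic $p$ has a rational field of fractions. We prove that this field is stably rational for every Lie algebra, provided that $p$ is large in terms of the dimension. For algebraic Lie algebras we identify it, equivariantly, with the Poisson center of the function field of $\g^*$.

The condition on $p$ cannot be dropped. In every positive characteristic we construct a solvable restricted Lie algebra for which this field is not even separably unirational.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional Lie algebra over an algebraically closed field $\kk$ of characteristic $p>0$. The center $Z(\g)$ of $U(\g)$ is a finitely generated domain. Its spectrum, the Zassenhaus variety, parametrizes the general simple $\g$-modules \cite{Z}. For semisimple $\g$, generators of $Z(\g)$ are given by Veldkamp's theorem \cite{V}. Tikaradze \cite{Ti} obtained the same description, for large $p$, for algebraic Lie algebras with no proper semi-invariants and a polynomial algebra of invariants. He also observed that it breaks down already in dimension three.

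To obtain results about all Lie algebras we pass to the field $Q(\g)=\Frac Z(\g)$, which is the center of the skew field of fractions $D(\g)$ of $U(\g)$. The basic question about this field is whether it is rational, that is, purely transcendental over $\kk$. This is the commutative part of the Gelfand--Kirillov conjecture in characteristic $p$. Alev raised it for reductive Lie algebras. It was answered affirmatively by Premet and Tange \cite{PT} for $\mf{gl}_n$ and $\mf{sl}_n$, and by Tange \cite{Ta} for reductive Lie algebras under mild assumptions.

Our main result makes no assumption on the structure of $\g$. Recall that a field is stably rational if it becomes rational after adjoining finitely many indeterminates.

\begin{theorem}\label{main}
For every $n$ there is a number $p_0(n)$ with the following property. If $\g$ is a Lie algebra of dimension $n$ over an algebraically closed field $\kk$ of characteristic $p>p_0(n)$, then $Q(\g)$ is stably rational over $\kk$.
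\end{theorem}

We deduce it from the following description of $Q(\g)$ for algebraic Lie algebras. No conditions on invariants or semi-invariants are needed.

\begin{theorem}\label{model}
Let $G$ be a smooth affine group scheme with connected fibers over a finitely generated ring $S\subset\mathbb{C}$, and let $\g=\Lie G$. If $p$ is large enough, then for every homomorphism $S\to\kk$ to an algebraically closed field of characteristic $p$ there is a $G_\kk$-equivariant isomorphism of fields over $\kk$
$$Q(\g_\kk)\cong \kk(\g_\kk^*)^{\g_\kk}.$$
\end{theorem}

On the $p$-center this isomorphism is explicit. It is an Artin--Schreier map along the maximal torus of a general coadjoint stabilizer, and the Frobenius map in the remaining directions.

\begin{remark}
The closest earlier result is Tange's theorem \cite{Ta}. For reductive $G$, Theorem \ref{model} reduces to the case of large $p$ of that theorem (see Remark \ref{reductive}). Rationality of $Q(\g)$ also follows whenever $D(\g)$ is a Weyl skew field, which Bois \cite{B} proved in several cases, including the Witt algebra. For general $\g$, the results of \cite{MST} compute the degree of $Q(\g)$ over the fraction field of the $p$-center. This degree is the only fact about $Q(\g)$ that we import. Theorem \ref{main} concerns rationality over $\kk$. Rationality over the field of $G$-invariants is a different question, and its failure is what underlies Premet's counterexamples \cite{P} to the Gelfand--Kirillov conjecture in characteristic zero.
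\end{remark}

Our last theorem shows that the answer changes when the dimension is allowed to grow with $p$.

\begin{theorem}\label{counter}
Over every algebraically closed field $\kk$ of characteristic $p>0$ there is a solvable restricted Lie algebra $\g$, of dimension $6p+6$ if $p\geq5$, such that no finitely generated separable extension of $Q(\g)$ is rational over $\kk$. In particular, $Q(\g)$ is not stably rational and $D(\g)$ is not a Weyl skew field.
\end{theorem}

Thus $p_0(n)$ must grow at least linearly in $n$. The obstruction in Theorem \ref{counter} is an everywhere regular differential $3$-form. The use of such forms goes back to Koll\'ar \cite{Ko}, and our estimates follow Kato's treatment of wild ramification of Brauer classes \cite{Ka}. The device of encoding a quotient problem in a semidirect product comes from \cite{AOV}.

\begin{remark}
We do not prove that the word ``stably'' can be removed from Theorem \ref{main}, and we obtain no explicit value of $p_0(n)$. The Lie algebras in Theorem \ref{counter} are restricted, but we do not claim that they are Lie algebras of algebraic groups.
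\end{remark}

\section{The first Kac--Weisfeiler conjecture and three lemmas}

We first fix a convention. A statement about an object over a finitely generated ring $S\subset\mathbb{C}$ holds \emph{for a general reduction} if there is a finitely generated ring $S\subset S'\subset\mathbb{C}$ such that it holds after every base change $S'\to\kk$ to an algebraically closed field of positive characteristic. It then holds at all such geometric points of a dense open subset of $\spec S$.

It suffices to prove Theorem \ref{model} for a general reduction. Indeed, we may then repeat the argument on the components of the complement that have characteristic zero, and noetherian induction leaves only finitely many primes. The same applies to Theorem \ref{main}, starting from the scheme over $\mathbb{Z}$ of structure constants of $n$-dimensional Lie algebras.

For a smooth group $G$ over $\kk$ we write $G_1$ for its Frobenius kernel, and $G^{(1)}=G/G_1$. If $\g$ is restricted, $Q_p(\g)$ denotes the fraction field of the $p$-center, the subalgebra generated by the elements $x^p-x^{[p]}$. We use the first Kac--Weisfeiler conjecture in the following form.

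\begin{theorem}[\cite{MST}; see also \cite{Ti}, Theorem 2.1]\label{KW}
Let $\g$ be an algebraic Lie algebra over $S$, of index $r$ and dimension $r+2d$. For a general reduction,
$$[Q(\g_\kk):Q_p(\g_\kk)]=p^r,\qquad [D(\g_\kk):Q(\g_\kk)]=p^{2d}.$$
\end{theorem}

We also use Jacobson's theorem \cite{J}. Let a restricted Lie algebra $\mf h$ act on a field $F$ by derivations, compatibly with $p$-th powers. If the $F$-span of $\mf h$ in $\Der F$ has a basis $y_1,\dots,y_m$, then $[F:F^{\mf h}]=p^m$, and the operators $y_1^{\alpha_1}\cdots y_m^{\alpha_m}$ with $0\le\alpha_i<p$ are linearly independent over $F$.

\begin{lemma}\label{center}
Let $D$ be a division algebra over $\kk$, finite over its center $Q$. Let a restricted Lie algebra $\mf h$ with basis $y_1,\dots,y_m$ act on $D$ by derivations, compatibly with $p$-th powers. Assume that $Q\otimes\mf h\to\Der Q$ is injective. Then the center of $\Frac(D\# U(\mf h))$ is $Q^{\mf h}(\xi_1,\dots,\xi_m)$, where the elements $\xi_i=y_i^p-y_i^{[p]}$ are algebraically independent over $Q$.
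\end{lemma}

\begin{proof}
The $\xi_i$ are central. By the PBW theorem they are algebraically independent, and the monomials $y^\alpha$ with $0\le\alpha_i<p$ form a basis of the skew field over $D(\xi)$. Let $u$ be central, with leading form $\bar u$ in the $y_i$. For $c\in Q$, the top term of $[u,c]=0$ gives $\sum_i y_i(c)\,\partial\bar u/\partial y_i=0$. The vectors $(y_i(c))_i$ span $Q^m$, so all partial derivatives of $\bar u$ vanish. As the exponents are less than $p$, we get $u\in D(\xi)$. Commuting with $D$ and $\mf h$ now gives $u\in Q^{\mf h}(\xi)$.
\end{proof}

In the next two lemmas $G$ is a smooth connected affine group over $\kk$, the prime $p$ does not divide the order of the Weyl group of $G/R_u(G)$, and $K$ is a field containing $\kk$.

\begin{lemma}\label{tame}
A $G$-torsor over $K$ that has a point over a purely inseparable extension is trivial.
\end{lemma}

\begin{proof}
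Torsors under $R_u(G)$ are trivial, so we may assume that $G$ is reductive. Fix a model of $G$ over $\mathbb{F}_p$. By \cite[Theorem 1.1]{CGR} there is a finite subgroup $\Gamma\subset G(\overline{\mathbb{F}}_p)$ such that $H^1(K,\Gamma)\to H^1(K,G)$ is surjective. So our torsor is given by a cocycle $c_\sigma\in\Gamma$. Choose a power $q$ of $p$ such that $\Gamma\subset G(\mathbb{F}_q)$ and the torsor has a point over $K^{1/q}$. Then $c_\sigma=g^{-1}\sigma(g)$ with $g\in G((K^{\mathrm{sep}})^{1/q})$. Raising all coordinates to the $q$-th power fixes $c_\sigma$ and moves $g$ into $G(K^{\mathrm{sep}})$.
\end{proof}

\begin{lemma}\label{quotient}
Let $A\subset G_K$ be a subgroup scheme isomorphic to $\mathcal T_1\times\alpha_p^s$. Here $\mathcal T_1$ is the Frobenius kernel of a $K$-torus $\mathcal T$, split by a Galois extension whose group $\Gamma$ has order prime to $p$. Then $G_K/A$ is stably rational over $K$.
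\end{lemma}

\begin{proof}
Let $M$ be the character lattice of $\mathcal T$. A surjection $(\mathbb{Z}\Gamma)^m\to M$ embeds $\mathcal T$ in a quasi-trivial torus $\mathcal Q$. Hence $A$ embeds in $R=\mathcal Q\times\mathbb{G}_a^s$. The variety $(G_K\times R)/A$ is an $R$-torsor over $G_K/A$, and this torsor is generically trivial. It is also a $G$-torsor over $R/A$, generically trivial by Lemma \ref{tame}. Both $G_K$ and $R$ are rational, and $R/A\cong(\mathcal Q/\mathcal T_1)\times\mathbb{G}_a^s$. So it remains to show that the torus $\mathcal Q/\mathcal T_1$ is stably rational.

Its character lattice is $\Lambda=\ker((\mathbb{Z}\Gamma)^m\to M/pM)$, which is projective because $p\nmid|\Gamma|$. Let $\mathcal O\supset\mathbb{Z}\Gamma$ be a maximal order in $\mathbb{Q}\Gamma$. The two orders agree at $p$. Hence $M'=\mathcal OM$ is a projective $\mathcal O$-module with $M'/pM'=M/pM$, and we have two projective resolutions
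$$0\to\mathcal O\otimes_{\mathbb{Z}\Gamma}\Lambda\to\mathcal O^m\to M/pM\to0,\qquad 0\to M'\xrightarrow{\,p\,}M'\to M/pM\to0.$$
By Schanuel's lemma, $[\Lambda]-[(\mathbb{Z}\Gamma)^m]$ lies in the kernel of $K_0(\mathbb{Z}\Gamma)\to K_0(\mathcal O)$. A theorem of Oliver (\cite[Theorem 5]{O}; see also \cite{EK}) says that for every projective $\Lambda$ with this property there is a permutation lattice $\Pi$ with $\Lambda\oplus\Pi\cong(\mathbb{Z}\Gamma)^m\oplus\Pi$. Tori whose character lattices are permutation lattices are rational, and the lemma follows.
\end{proof}

\section{The proof of Theorem \ref{model}}

We begin over $\mathbb{C}$. Let $G$ be a connected linear algebraic group, let $V=\g^*$, and let $\g$ have index $r$ and dimension $n=r+2d$. Nilpotency of elements of $\g$ refers to a fixed faithful representation of $G$.

For a torus $T\subset G$ of dimension $\ell$, put $C=Z_G(T)$, $N=N_G(T)$ and $W=N/C$. We identify $\mf c^*$ with $V^T$. The finite group $W$ acts on the largest torus quotient of $C$. Since $T$ is central in $C$, it maps to this quotient with finite kernel. Choose a $W$-stable subtorus that is complementary, up to isogeny, to the image of $T$. Let $C'$ be the identity component of its preimage. Then $\mf c=\mf t\oplus\mf c'$ is an $N$-stable decomposition into ideals. We write elements of $\mf c^*$ as $\chi=(\lambda,\eta)$.

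\begin{prop}\label{structure}
The torus $T$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] There is a dense open $G$-stable subset $V^\circ\subset V$ such that $G\times_N(V^\circ\cap\mf c^*)\to V^\circ$ is an isomorphism. For $\chi=(\lambda,\eta)\in V^\circ\cap\mf c^*$, the stabilizer $\g_\chi=\mf t\oplus\mf c'_\eta$ is abelian of dimension $r$, and $\mf c'_\eta$ consists of nilpotent elements.
\item[(b)] There are an irreducible variety $\Sigma'$ of dimension $r-\ell$ and a morphism $\eta:\Sigma'\to\mf c'^*$, with $C'\eta(\Sigma')$ dense, that have the following property. Over $\mathbb{C}(\Sigma')$ there is a connected solvable subgroup $H=T_H\ltimes H_u$ of $C'$, with $T_H$ split, such that $\mf h=\Lie H$ is a polarization at $\eta$, and $\eta$ takes integer values on the differentials of the cocharacters of $T_H$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\dim\g_\chi=r$, then $\g_\chi$ is abelian by the Duflo--Vergne theorem \cite[1.11.7]{D}. So $G_\chi^0$ has a unique maximal torus $T_\chi$. Its dimension is constant, say $\ell$, on a dense open set. There are only countably many conjugacy classes of subtori of $G$, and $\mathbb{C}$ is uncountable. Hence $GV^T$ is dense for some torus $T$ of dimension $\ell$.

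It follows that $T_\chi$ is conjugate to $T$ for all $\chi$ in a dense open $G$-stable set $V^\circ$. The map in (a) is then bijective, hence an isomorphism. For $\chi\in V^\circ\cap\mf c^*$ the abelian algebra $\g_\chi$ contains $\mf t$, so it lies in $\mf c$ and equals $\mf t\oplus\mf c'_\eta$. The group $(C'_\eta)^0$ contains no nontrivial torus, so it is unipotent.

(b) By Rosenlicht's theorem \cite{R} there is a dense open $C'$-stable set $O\subset\mf c'^*$ with a geometric quotient $O\to X$. We may assume that all stabilizers $\mf c'_\eta$ with $\eta\in O$ have dimension $r-\ell$ and consist of nilpotent elements. Work over an algebraic closure of $\mathbb{C}(X)$, and choose $\eta\in O$ above the generic point of $X$.

A regular linear form has a solvable polarization $\mf h$ \cite[1.12.16]{D}. This polarization is algebraic, because its algebraic hull has the same derived algebra and so is still isotropic. Write $\mf h=\mf t_H\oplus\mf h_u$, and consider the affine space $\mathbb A=\eta+\mf h_u^\perp$.

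Every $\eta'\in\mathbb A\cap O$ vanishes on $[\mf h,\mf h]\subset\mf h_u$, so $\mf h$ is a polarization at $\eta'$. Therefore $\mf h$ contains $\mf c'_{\eta'}$, and by nilpotency $\mf c'_{\eta'}\subset\mf h_u$. This means that $\mathbb A$ is tangent at $\eta'$ to the orbit of $\eta'$. Thus the quotient map is constant on $\mathbb A\cap O$.

The restriction map $\mathbb A\to\mf t_H^*$ is surjective, and integral points are dense in $\mf t_H^*$. So we may replace $\eta$ by a point of $\mathbb A\cap O$ that is integral on $\mf t_H$. All these data are defined over a finite extension of $\mathbb{C}(X)$. We take $\Sigma'$ to be a model of that extension.
\end{proof}

A general cocharacter of $T$ gives a decomposition $\g=\mf n^-\oplus\mf c\oplus\mf n^+$. For $\chi\in V^\circ\cap\mf c^*$, the $T$-invariant form $\chi([\ ,\ ])$ is nondegenerate on $\mf n^-\oplus\mf n^+$. Hence $\dim\mf n^-=\dim\mf n^+$, and the subalgebra
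$$\mf p=\mf t\oplus\mf h\oplus\mf n^+$$
has codimension $d$ in $\g$.

Let $\Sigma$ be a smooth dense open subset of $\mf t^*\times\Sigma'$, small enough that the dominant map
$$\mu:G\times\Sigma\to V,\qquad (g,\lambda,s)\mapsto g\cdot(\lambda,\eta(s)),$$
is smooth and has image in $V^\circ$. Note that $\dim\Sigma=r$. Choose a subvariety of $G\times\Sigma$ that is finite \'etale, say of degree $e$, over a dense open subset of $V$.

We now spread out all these objects and pass to a general reduction, omitting the subscript $\kk$. The properties listed above persist. We may assume that $p>e$, that $p\nmid|W|$, and that $p$ exceeds the dimension of the faithful representation. In particular:
\begin{equation}\label{point}
\text{the generic fiber of $\mu$ is smooth and has a closed point of degree less than $p$.}
\end{equation}
The $p$-map vanishes on $\mf h_u$, on $\mf n^\pm$, and on the algebras $\mf c'_\eta$ of Proposition \ref{structure}(a). Let $t_i$ and $s_j$ be the differentials of bases of cocharacters of $T$ and $T_H$. Then $t_i^{[p]}=t_i$ and $s_j^{[p]}=s_j$.

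\begin{proof}[Proof of Theorem \ref{model}]
Write $Q=Q(\g)$ and $Q_p=Q_p(\g)$. We embed $Q$ and $\kk(V)^\g$ in a common field, and then show that they are conjugate.

We first embed $Q_p$ in $\kk(V)^\g$. Since $C$ acts trivially on $\mf t$, we have
$$G\times_C\mf c^*=\mf t^*\times(G\times_C\mf c'^*).$$
The function field of this variety is $\widetilde K=K_1(\lambda_1,\dots,\lambda_\ell)$, where $K_1=\kk(G\times_C\mf c'^*)$ and $\lambda_i=\lambda(t_i)$. It is a Galois extension of $\kk(V)$ with group $W$. Define an embedding
$$\wp:\widetilde K^p\to\widetilde K,\qquad \wp|_{K_1^p}=\mathrm{id},\qquad \wp(\lambda_i^p)=\lambda_i^p-\lambda_i,$$
and let $L$ be its image. The map $\wp$ commutes with $G$. It commutes with $W$, because $W$ acts on the $\lambda_i$ by integer matrices.

Identify $Q_p$ with $\kk(V)^p$ by sending $x^p-x^{[p]}$ to $x^p$, and then with $L^W$ by means of $\wp$. Explicitly, $x^p-x^{[p]}$ becomes the function $(g,\chi)\mapsto\psi_\chi(g^{-1}x)$. Here $\psi_\chi$ is the $p$-semilinear form on $\g$ given by
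$$\psi_\chi(t_i)=\lambda_i^p-\lambda_i,\qquad \psi_\chi(x)=\chi(x)^p\quad\text{for } x\in\mf n^-\oplus\mf c'\oplus\mf n^+.$$

We have $[\widetilde K:L]=p^n$, and $[\widetilde K:\widetilde K^\g]=p^{2d}$ by Jacobson's theorem. Hence $[\widetilde K^\g:L]=p^r$. The field $\widetilde K^\g=K_1^\g(\lambda_1,\dots,\lambda_\ell)$ is obtained from $L$ by adjoining purely inseparable elements and the Artin--Schreier roots $\lambda_i$. It follows that
\begin{equation}\label{aut}
\Aut(\widetilde K^\g/Q_p)=P\rtimes W,
\end{equation}
where $P\cong\mathbb{F}_p^\ell$ acts by translations of the $\lambda_i$. The group $P$ commutes with $G$.

Next we embed $Q$ in $\Omega=\kk(G\times\Sigma)$, a field which contains $\widetilde K$. Let $\chi=(\lambda,\eta)$ be the generic point of $\Sigma$. Over $\kk(\Sigma)$, define a linear form $\nu$ on the restricted subalgebra $\mf p$ by
$$\nu|_{\mf t}=\lambda,\qquad \nu|_{\mf h_u}=\eta|_{\mf h_u},\qquad \nu|_{\mf n^+}=0,\qquad \nu(s_j)^p-\nu(s_j)=\eta(s_j)^p.$$
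The last equations have solutions in $\kk$, since $\eta(s_j)\in\mathbb{F}_p$. The form $\nu$ is a character of $\mf p$, and $\nu(x)^p-\nu(x^{[p]})=\psi_\chi(x)$ for $x\in\mf p$. Inducing $\nu$ to the reduced enveloping algebra of $\g$ gives a module $M$ of dimension $p^d$, on which $x^p-x^{[p]}$ acts by $\psi_\chi(x)$.

Extend scalars to $\Omega$ and twist $M$ by the generic point $g$ of $G$, so that $u\in U(\g)$ acts as $g^{-1}u$. The $p$-center now acts through the embedding $Q_p\subset\Omega$ constructed above. So the twisted module is a module over $D(\g)\otimes_{Q_p}\Omega$. By Theorem \ref{KW}, this is an Azumaya algebra of degree $p^d$ over $Q\otimes_{Q_p}\Omega$. Therefore the twisted module, and with it $M$, is absolutely simple.

Let $\zeta:Z(\g)\to\kk(\Sigma)$ be the central character of $M$. Then $z\mapsto\zeta(g^{-1}z)$ extends to a $G$-equivariant embedding $Q\subset\Omega$ over $Q_p$. Its image is killed by $\g$.

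Finally we compare the two fields. Let $F$ be the algebraic closure of $\kk(V)$ in $\Omega$. By \eqref{point}, $F$ is separable of degree less than $p$ over $\kk(V)$. So $\g$ acts on $F$, and $[F:F^\g]=p^{2d}$. Both $Q$ and $\widetilde K^\g$ lie in $F^\g$. Hence
$$[Q\widetilde K^\g:\widetilde K^\g]\le[F^\g:\widetilde K^\g]=[F:\widetilde K]<p.$$

On the other hand, $L/Q_p$ is Galois of degree prime to $p$, so $[QL:L]=p^r$ by Theorem \ref{KW}. The field $Q\widetilde K^\g$ is obtained from $QL$ by purely inseparable and Artin--Schreier extensions. Thus its degree over $L$, and hence its degree over $\widetilde K^\g$, is a power of $p$. We conclude that $Q\subset\widetilde K^\g$, and by comparing degrees that $QL=\widetilde K^\g$.

Now $\Gal(QL/Q)$ is a complement to $P$ in the group \eqref{aut}. Since $H^1(W,P)=0$, it is conjugate to $W$ by an element of $P$. That element commutes with $G$ and maps $Q$ onto $(\widetilde K^\g)^W=\kk(V)^\g$.
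\end{proof}

\begin{remark}\label{reductive}
If $G$ is reductive, then $T$ is a maximal torus, $\mf c'=0$, and $\widetilde K^\g=K_1^p(\lambda_1,\dots,\lambda_\ell)$. This field is $G\times W$-equivariantly isomorphic to $\widetilde K^p$. Taking $W$-invariants gives $Q(\g)\cong\kk(\g^*)^p$, as in \cite{Ta}.
\end{remark}

\section{The proof of Theorem \ref{main}}

We first treat algebraic Lie algebras, keeping the notation of the previous section. We may assume that $p$ is large enough for Lemmas \ref{tame} and \ref{quotient} to apply to $G$.

\begin{prop}\label{poisson}
For a general reduction, the field $K=\kk(V)^\g$ is stably rational over $\kk$.
\end{prop}

\begin{proof}
Let $Y=\spec\kk[V]^\g$, so that $\kk(Y)=K$, and write $\chi\mapsto\bar\chi$ for the quotient map $V\to Y$. The group $G^{(1)}$ acts on $Y$. Consider the morphism
$$\pi:V\times G^{(1)}\to Y,\qquad \pi(\chi,g)=g\bar\chi.$$
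Its source is rational. So it suffices to prove that its generic fiber $\mathcal E$ is stably rational over $K$.

The morphism $\pi$ is invariant under the action $h\cdot(\chi,g)=(h\chi,g\bar h^{-1})$ of $G$, where $\bar h$ is the image of $h$ in $G^{(1)}$. The geometric generic fiber of $V\to Y$ has length $p^{2d}$. It contains the $G_1$-orbit of its unique point $\chi$, and this orbit has the same length. So the fiber is that orbit, and
$$\mathcal E_{\overline K}\cong G_{\overline K}/(G_\chi\cap G_1).$$
Thus $\mathcal E$ is a homogeneous space under $G_K$. Its geometric stabilizer has height one and Lie algebra $\g_\chi$, so it is commutative and killed by $p$.

We claim that $\mathcal E$ has a point over an extension of $K$ of degree less than $p$. Let $\mathcal F$ be the generic fiber of the Frobenius twist
$$\mu^{(1)}:G^{(1)}\times\Sigma^{(1)}\to V^{(1)}.$$
By \eqref{point}, it is smooth over $\kk(V)^p$ and has a closed point of degree less than $p$. Let $\mathcal F'$ be the generic fiber of the map $G^{(1)}\times\Sigma\to Y$ induced by $\pi$. The Frobenius map of $\Sigma$ makes $\mathcal F'$ finite over $\mathcal F$, of degree
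$$p^{\dim\Sigma}=p^r=[K:\kk(V)^p].$$
The base change $\mathcal F_K$ is smooth over $K$, and it is irreducible because $K/\kk(V)^p$ is purely inseparable. So the map $\mathcal F'\to\mathcal F_K$ is finite and birational with normal target. It is therefore an isomorphism. Since $\mathcal F'$ maps to $\mathcal E$, the claim follows.

Next we show that $\mathcal E(K)$ is nonempty. The quotient stack $[\mathcal E/G_K]$ is a gerbe, banded by a $K$-form $\mathcal A$ of the stabilizer. Its class lies in $H^2_{\mathrm{fppf}}(K,\mathcal A)$ (see \cite{G}), and this group is killed by $p$. By the claim and the restriction--corestriction formula, the class vanishes. Hence there are a $G$-torsor $E$ over $K$ and an equivariant map $E\to\mathcal E$. This map is finite, surjective and radicial.

The generic point of $V$, together with $1\in G^{(1)}$, is a point of $\mathcal E$ over the purely inseparable extension $\kk(V)$ of $K$. So $E$ also has a purely inseparable point. By Lemma \ref{tame}, $E$ is trivial, and $\mathcal E$ has a $K$-point $(\chi,g)$.

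We obtain $\mathcal E\cong G_K/A$, where $A=G_\chi\cap G_1$ and $\chi\in V^\circ(K)$. By Proposition \ref{structure}(a), $\chi$ determines a $K$-point of $G/N$. This point is a torus $\mathcal T\subset G_K$, split by a Galois extension whose group is a subgroup of $W$. Over $K^{\mathrm{sep}}$ the point $\chi$ is conjugate to a point of $\mf c^*$. So the abelian restricted Lie algebra $\g_\chi$ is the direct sum of $\Lie\mathcal T$ and the kernel of its $p$-map. This decomposition is Galois stable, and hence
$$A\cong\mathcal T_1\times\alpha_p^{\,r-\ell}.$$
By Lemma \ref{quotient}, $\mathcal E$ is stably rational over $K$.
\end{proof}

The next lemma lets us pass to the algebraic hull.

\begin{lemma}\label{step}
Let $\mf l'=\mf l\oplus\kk h$ be a finite dimensional Lie algebra in which $\mf l$ is an ideal. Assume that $\delta=\ad h|_{\mf l}$ is the differential of an action of $\mathbb{G}_m$ or $\mathbb{G}_a$ on $\mf l$ by automorphisms. Then $Q(\mf l')$ is isomorphic over $\kk$ to a rational function field in one variable over $Q(\mf l)$.
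\end{lemma}

\begin{proof}
Put $Q=Q(\mf l)$. We have $\delta^p=\delta$ or $\delta^p=0$. If $\delta$ kills $Q$, then by the Skolem--Noether theorem $\delta=\ad u$ on $D(\mf l)$ for some $u\in D(\mf l)$. In this case $Q(\mf l')=Q(h-u)$.

Otherwise Lemma \ref{center} gives $Q(\mf l')=Q^\delta(\xi)$, with $\xi$ transcendental. The one-dimensional group acts nontrivially on $\spec Z(\mf l)$. By \cite{R} we have $Q=F(s)$, where $F$ is its field of invariants and $s$ is transcendental over $F$. The derivation $\delta$ kills $F(s^p)$ and does not kill $Q$. Hence $Q^\delta=F(s^p)\cong Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider a general reduction of a complex Lie algebra $\g$. Embed $\g$ in $\mf{gl}_m$ by Ado's theorem, and let $\bar\g=\Lie G$ be its algebraic hull, with $G$ connected. Then $[\bar\g,\bar\g]\subset\g$. So every subspace between $\g$ and $\bar\g$ is a $G$-stable ideal.

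The differentials of homomorphisms from $\mathbb{G}_m$ and $\mathbb{G}_a$ to $G$ span $\bar\g$. We can therefore pass from $\g$ to $\bar\g$ by a chain of extensions as in Lemma \ref{step}, and this chain persists in a general reduction. Thus $Q(\bar\g_\kk)$ is isomorphic to a purely transcendental extension of $Q(\g_\kk)$. It is stably rational by Theorem \ref{model} and Proposition \ref{poisson}. Hence so is $Q(\g_\kk)$.
\end{proof}

\section{The proof of Theorem \ref{counter}}

In this section $p$ is arbitrary. Let $q=p^f$ be the least power of $p$ with $q\geq5$, and let $\gamma_1,\dots,\gamma_f$ be a basis of $\mathbb{F}_q$ over $\mathbb{F}_p$. Let $\mf h$ be the Lie algebra with basis
$$x_1,\ x_2,\ x_3,\qquad z_{ijl}\quad(1\le i<j\le3,\ 1\le l\le f),$$
in which the $z_{ijl}$ are central and $[x_i,x_j]=\sum_l\gamma_lz_{ijl}$ for $i<j$. It has a unique restricted structure with $x_i^{[p]}=0$ and $z_{ijl}^{[p]}=z_{ijl}$.

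Let $M_{ijl}=\kk[t]/(t^p)$ be the restricted $\mf h$-module on which $x_i$, $x_j$ and $z_{ijl}$ act as $\gamma_l\,d/dt$, $t$ and $1$ respectively. The other basis elements act as zero. Put
$$M=\bigoplus_{i<j,\ l}M_{ijl}^{\oplus2},\qquad \g=\mf h\ltimes M^*,$$
where $M^*$ is an abelian ideal with zero $p$-map. Then $\g$ is solvable and restricted. It has dimension $6p+6$ when $p\geq5$.

The vector of $M$ with components $(1,t)$ in each $M_{ijl}^{\oplus2}$ has zero stabilizer in $\mf h$. So $\kk(M)\otimes\mf h\to\Der\kk(M)$ is injective. By Lemma \ref{center}, $Q(\g)$ is purely transcendental over $K=\kk(M)^{\mf h}$.

We write $\mathcal C$ for the Cartier operator on closed $1$-forms.

\begin{lemma}\label{cartier}
There are $a_1,a_2,a_3\in K$ with $da_1\wedge da_2\wedge da_3\neq0$ and with the following property. For each $i<j$ there is a $1$-form $\omega_{ij}$ over $K$ such that the forms
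$$\mathcal C^s(a_i\,da_j+\omega_{ij}),\qquad 0\le s<f,$$
are closed, and $\mathcal C^f(a_i\,da_j+\omega_{ij})=\omega_{ij}$.
\end{lemma}

\begin{proof}
Let $L\subset\kk(M)$ be the field of invariants of all the $z_{ijl}$. By Jacobson's theorem $[L:K]=p^3$. The $x_i$ act on $L$ as commuting, linearly independent derivations with $x_i^p=0$. So the $K$-linear operator $(x_1x_2x_3)^{p-1}:L\to K$ is nonzero, and it takes the value $1$ on some element of $L$. Apply to that element the same operator with the exponent of $x_j$ lowered by one. We get $u_j\in L$ with $x_i(u_j)=\delta_{ij}$. Then $L=K(u_1,u_2,u_3)$. Since this extension has degree $p^3$, the elements $a_j=u_j^p\in K$ satisfy $da_1\wedge da_2\wedge da_3\ne0$.

Fix $i<j$ and $l$, and let $i'$ be the third index. Consider the subspace of $\kk(M)$ on which $z_{ijl}$ acts as $1$ and the other $z$'s act as $0$. It is nonzero, because it contains the inverse of a linear function on $M_{ijl}$. On this subspace $[x_i,x_j]=\gamma_l$, and $x_{i'}$ commutes with $x_i$ and $x_j$. Choose a nonzero element $w$ in it that is killed by the commuting nilpotent operators $x_i$ and $x_{i'}$.

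The element $\beta=x_j(w)/w\in L$ satisfies $x_i(\beta)=\gamma_l$ and $x_{i'}(\beta)=0$. Hence
$$\beta=\gamma_lu_i+\sum_{m=0}^{p-1}g_mu_j^m,\qquad g_m\in K.$$
The equation $x_j^p(w)=0$ reads $\beta^p+x_j^{p-1}(\beta)=0$, that is,
$$\gamma_l^pa_i-g_{p-1}=-\sum_{m=0}^{p-1}g_m^pa_j^m.$$
Put $\theta=a_i\,da_j$, $c=\gamma_l^p$ and $\omega_c=-g_{p-1}\,da_j$. Multiplying the last equation by $da_j$, we see that
\begin{equation}\label{split}
c\theta+\omega_c\ \text{ is closed, and }\ \mathcal C(c\theta+\omega_c)=\omega_c.
\end{equation}

The elements $\gamma_l^p$ form a basis of $\mathbb{F}_q$. So we can extend $c\mapsto\omega_c$ to an $\mathbb{F}_p$-linear map on $\mathbb{F}_q$, and \eqref{split} holds for all $c\in\mathbb{F}_q$. Such a map can be written uniquely as $\omega_c=\sum_{s=0}^{f-1}c^{p^s}\omega^{(s)}$. Compare coefficients in \eqref{split}. We find that $\theta+\omega^{(0)}$ and $\omega^{(1)},\dots,\omega^{(f-1)}$ are closed, and that
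$$\mathcal C(\theta+\omega^{(0)})=\omega^{(f-1)},\qquad \mathcal C\omega^{(s)}=\omega^{(s-1)}\quad(1\le s<f).$$
Take $\omega_{ij}=\omega^{(0)}$.
\end{proof}

\begin{prop}\label{regular}
Let $K'$ be a finitely generated extension of $K$, and let $v$ be a divisorial valuation of $K'$ over $\kk$. Then $\Theta=da_1\wedge da_2\wedge da_3$ is regular at $v$.
\end{prop}

\begin{proof}
We may assume that $\Theta\neq0$ over $K'$. Choose a $p$-basis $t_1,\dots,t_N$ of the valuation ring, in which $t_1$ is a uniformizer and the other $t_i$ are units. Every $a\in K'$ has a unique expansion $a=\sum_Ia_I^pt^I$ with $0\le I_i<p$, and $v(a)=\min_Iv(a_I^pt^I)$.

For a differential form $\eta$, let $v(\eta)$ be the least valuation of its coefficients with respect to the wedge products of the forms $dt_i/t_i$. If $v(\eta)>0$, then $\eta$ is regular at $v$. We have $v(d\eta)\ge v(\eta)$. For a closed $1$-form $\eta=\sum_i b_i\,dt_i/t_i$ we have $\mathcal C\eta=\sum_i b_{i,0}\,dt_i/t_i$, where $b_{i,0}^p$ is the term with $I=0$ in the expansion of $b_i$. Hence $v(\mathcal C\eta)\geq v(\eta)/p$.

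Subtract from each $a_i$ the term with $I=0$ in its expansion. This does not change $da_i$, and it changes $a_i\,da_j$ by an exact form. So the conclusions of Lemma \ref{cartier} continue to hold over $K'$. Moreover, we now have $v(a_i)=v(da_i)$.

Put $m=-\min_iv(a_i)$. If $m\le0$, the $a_i$ are regular and we are done. Suppose that $m>0$. Then $v(a_i\,da_j)\geq-2m$, and Lemma \ref{cartier} gives
$$v(\omega_{ij})\geq\frac1q\min\{-2m,\ v(\omega_{ij})\}.$$
This forces $v(\omega_{ij})\geq-2m/q$. Since $da_i\wedge da_j=-d\omega_{ij}$, we obtain
$$v(da_i\wedge da_j)\geq-2m/q\qquad\text{for all } i,j.$$

This bound is symmetric in the indices, so we may assume that $v(da_1)=-m$. Complete $e_1=t_1^m\,da_1$ to a basis of the lattice spanned by the $dt_i/t_i$. For $j=2,3$ write $da_j=c_je_1+\eta_j$, where $\eta_j$ lies in the span of the other basis vectors. Then $v(da_1\wedge da_j)=-m+v(\eta_j)$, so $v(\eta_j)\geq m-2m/q$. Since $\Theta=t_1^{-m}e_1\wedge\eta_2\wedge\eta_3$ and $q\geq5$, we conclude that
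$$v(\Theta)\geq-m+2\Bigl(m-\frac{2m}q\Bigr)=m\Bigl(1-\frac4q\Bigr)>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that $K'=\kk(\mathbb{P}^N)$ is a separable extension of $Q(\g)$. Then $K'$ is separable over $K$, so $\Theta$ remains nonzero over $K'$. By Proposition \ref{regular}, $\Theta$ has no pole along any divisor of $\mathbb{P}^N$. It is therefore a nonzero global $3$-form on $\mathbb{P}^N$, which is impossible.

In particular $Q(\g)$ is not stably rational. The center of a Weyl skew field over a rational function field is rational in characteristic $p$, so $D(\g)$ is not such a skew field.
\end{proof}

\begin{thebibliography}{AOV}

\bibitem[AOV]{AOV} J.~Alev, A.~Ooms, M.~Van den Bergh, \emph{A class of counterexamples to the Gel'fand--Kirillov conjecture}, Trans. Amer. Math. Soc. 348 (1996), 1709--1716.

\bibitem[B]{B} J.-M.~Bois, \emph{Gelfand--Kirillov conjecture in positive characteristics}, J. Algebra 305 (2006), 820--844.

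\bibitem[CGR]{CGR} V.~Chernousov, P.~Gille, Z.~Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra 296 (2006), 561--581.

\bibitem[D]{D} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[EK]{EK} S.~Endo, M.~Kang, \emph{Function fields of algebraic tori revisited}, Asian J. Math. 21 (2017), 197--224.

\bibitem[G]{G} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[J]{J} N.~Jacobson, \emph{Galois theory of purely inseparable fields of exponent one}, Amer. J. Math. 66 (1944), 645--648.

\bibitem[Ka]{Ka} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. 83 (1989), 101--131.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995), 241--249.

\bibitem[MST]{MST} B.~Martin, D.~Stewart, L.~Topley, \emph{A proof of the first Kac--Weisfeiler conjecture in large characteristics}, with an appendix by A.~Tikaradze, Represent. Theory 23 (2019), 278--293.

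\bibitem[O]{O} R.~Oliver, \emph{$G$-actions on disks and permutation representations II}, Math. Z. 157 (1977), 237--263.

\bibitem[P]{P} A.~Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. 181 (2010), 395--420.

\bibitem[PT]{PT} A.~Premet, R.~Tange, \emph{Zassenhaus varieties of general linear Lie algebras}, J. Algebra 294 (2005), 177--195.

\bibitem[R]{R} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[Ta]{Ta} R.~Tange, \emph{The Zassenhaus variety of a reductive Lie algebra in positive characteristic}, Adv. Math. 224 (2010), 340--354.

\bibitem[Ti]{Ti} A.~Tikaradze, \emph{A generalization of Veldkamp's theorem for a class of Lie algebras}, arXiv:1907.03031.

\bibitem[V]{V} F.~D.~Veldkamp, \emph{The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 217--240.

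\bibitem[Z]{Z} H.~Zassenhaus, \emph{The representations of Lie algebras of prime characteristic}, Proc. Glasgow Math. Assoc. 2 (1954), 1--36.

\end{thebibliography}

\end{document}
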